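\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Spherical Means and Radon's Formula]
{Spherical Means in Constant Curvature Spaces and Radon's Inversion Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antipov, Estrada, and Rubin gave explicit formulas that recover a function
supported in a geodesic ball of $\R^n$, $S^n$, or $\Hn$ from its means over
spheres with centers on the boundary of that ball. We prove these formulas by
one short argument, valid for all three spaces and all $n\ge2$. Finite speed of
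propagation for the wave equation implies that, in suitable coordinates, the
filtered back-projection of the spherical means equals that of the hyperplane
integrals. Each formula, with its constant, is therefore Radon's classical one,
and no kernel has to be evaluated. A factor in the hyperbolic formula is
corrected.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the recovery of a function from its averages over spheres.
The question is basic for thermoacoustic tomography, where the centers of the
spheres are the positions of detectors surrounding a body; see the survey
\cite{KK}.

\smallskip
{\bf The problem and its background.} Let $X$ be the Euclidean space $\R^n$, the
unit sphere $S^n$, or the hyperbolic space $\Hn$, $n\ge 2$. Let $B\subset X$ be
an open geodesic ball, not larger than a hemisphere if $X=S^n$.

\smallskip
{\it Find $f\in C_c^\infty(B)$ explicitly from its mean values $Mf$ over the
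geodesic spheres whose centers lie on $\partial B$.}
\smallskip

In $\R^n$ this was done by Finch, Patch, and Rakesh \cite{FPR} for odd $n$, and
by Finch, Haltmeier, and Rakesh \cite{FHR} for even $n$. They treated $n=3$ and
$n=2$ directly and reached higher dimensions by spherical harmonics. Kunyansky
\cite{Ku} found a formula of another type, and Rubin \cite{R1} simplified the odd
case. Antipov, Estrada, and Rubin \cite{AER} extended the formulas of
\cite{FPR,FHR} to all three spaces. Their proof rests on the analytic
continuation of
\[
\frac1{\Gamma(\alpha/2)}\int_{-1}^1|t-h|^{\alpha-1}(1-t^2)^{(n-3)/2}\,dt,
\qquad |h|<1,
\]
to $\alpha=3-n$, which is computed by means of hypergeometric functions or
Chebyshev polynomials. The case $n=2$ needs its own argument.

The shortest earlier proof of the Euclidean formulas in all dimensions that we
know is Haltmeier's \cite{H2}, which also covers ellipsoids. It works with
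distributions under the integral sign and identifies the kernel by three separate
calculations: a logarithmic integral for $n=2$, a Hilbert transform identity for
even $n\ge4$, and differentiation of a polynomial for odd $n$. Palamodov \cite{P}
obtained related formulas for general families of hypersurfaces. His method
requires an $L^2$ estimate, a contour integration for each parity of $n$, and a
local analysis of the kernel on the diagonal.

We avoid computing the kernel. In each of the three spaces, the spheres centered
on $\partial B$ can be written as
\[
\om\cdot x+\vp(x)=t,\qquad \om\in S^{n-1},\qquad\text{where } |\nabla\vp|<1 .
\]
For $\vp=0$ these surfaces are hyperplanes. We show that {\it the filtered
back-projection does not depend on $\vp$}. Indeed, after smoothing, its kernel
solves the wave equation, with $x-y$ in the role of position and $\vp(x)-\vp(y)$
in the role of time. This solution stays at rest until a signal arrives from the
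origin, and the inequality $|\vp(x)-\vp(y)|<|x-y|$ leaves too little time for
that. The argument makes no distinction between even and odd $n$, includes $n=2$,
and uses only absolutely convergent integrals.

Several ingredients are borrowed. The coordinates on $S^n$ and $\Hn$ are those of
\cite{AER}, where the last inequality appears as $|h|<1$. Palamodov
\cite[Section 4]{P} singled out this inequality as a general sufficient condition
for exact inversion. Solving the wave equation by plane waves, and smoothing with
the Radon transform of a bump function, are classical devices \cite{J,He,N}. The
wave equation is also central in \cite{FPR,H1}, but there the time variable is the
radius of the sphere. What we believe to be new is the direct comparison with
$\vp=0$ through finite speed of propagation.

\smallskip
{\bf Plan of the paper and results.} Section 2 recalls two textbook facts and
proves the main statement, Lemma \ref{main}. Sections 3, 4, and 5 specialize it
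to $\R^n$, $S^n$, and $\Hn$. The resulting Theorems \ref{thE}, \ref{thS}, and
\ref{thH} comprise the inversion theorems of \cite{AER} (Theorems 3.4, 3.7, 5.3,
5.5, 7.3, and 7.5 there) under the same hypotheses, with the correction explained
in Remark \ref{corr}. The applications to Euler--Poisson--Darboux equations in
\cite{AER} use only the statements of these theorems, and we do not repeat them.
The Appendix gives the standard proofs of the two textbook facts.

\section{Auxiliary statements}

{\bf Notation.} The surface measure $d\om$ on $S^{n-1}$ has total mass
$\sigma_{n-1}=2\pi^{n/2}/\Gamma(n/2)$. We put
\begin{equation}\label{const}
c_n=\frac{(-1)^{\lfloor n/2-1\rfloor}}{2(2\pi)^{n-1}},\qquad
d_n=\sigma_{n-1}c_n=
\frac{(-1)^{\lfloor n/2-1\rfloor}}{2^{n-1}\pi^{n/2-1}\Gamma(n/2)} .
\end{equation}
The filter $K:C_c^\infty(\R)\to C^\infty(\R)$ is defined by
\begin{equation}\label{K}
(KF)(s)=\begin{cases}
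-F^{(n-3)}(s), & n=3,5,\dots,\\[4pt]
\displaystyle\frac1\pi\int_\R F^{(n-2)}(t)\log|s-t|\,dt, & n=2,4,\dots .
\end{cases}
\end{equation}
It takes even functions to even functions. If $\eta\in C_c^\infty(\R)$ and
$\eta_\e(t)=\e^{-1}\eta(t/\e)$, $\e>0$, then directly from the definition
\begin{equation}\label{prop}
\eta*KF=F*K\eta,\qquad (K\eta_\e)(s)=\e^{2-n}(K\eta)(s/\e)+C_\e ,
\end{equation}
where $C_\e$ does not depend on $s$. (This constant comes from $\log\e$ and
vanishes unless $n=2$.)

Let $\Omega\subset\R^n$ be open and convex, let $\vp\in C^\infty(\Omega)$ be real
with $|\nabla\vp|<1$, and set
\[
p_\om(x)=\om\cdot x+\vp(x),\qquad \om\in S^{n-1}.
\]
For $g\in C_c^\infty(\Omega)$, define $G_\om(t)$ by
\begin{equation}\label{G}
\int_\Omega A(p_\om(y))\,g(y)\,dy=\int_\R A(t)\,G_\om(t)\,dt
\qquad\text{for all } A\in C(\R).
\end{equation}
Since $\nabla p_\om\ne0$, we can locally take $p_\om(y)$ as one of the variables
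of integration. A partition of unity then shows that $G_\om(t)$ exists and is a
smooth compactly supported function on $S^{n-1}\times\R$. In particular,
$(KG_\om)(s)$ is continuous in $(\om,s)$. The {\it filtered back-projection} is
\[
(T_\vp g)(x)=\int_{S^{n-1}}(KG_\om)(p_\om(x))\,d\om,\qquad x\in\Omega .
\]

For $\vp=0$ we may take $\Omega=\R^n$, and $G_\om(t)$ is the integral of $g$ over
the hyperplane $\om\cdot y=t$. The first fact we need is Radon's inversion
formula; see \cite[Chapter I]{J} or the Appendix.

\begin{lemma}\label{radon}
If $g\in C_c^\infty(\R^n)$, then $c_n\Delta T_0g=c_nT_0\Delta g=g$.
\end{lemma}

The second is finite speed of propagation; see \cite[Section 2.4.3]{E} or the
Appendix.

\begin{lemma}\label{speed}
Let $w(v,h)$ be a smooth real solution of $w_{hh}=\Delta_vw$ on $\R^n\times\R$.
If $w(v,0)=w_h(v,0)=0$ for $|v|>1$, then $w(v,h)=0$ for $|v|>1+|h|$.
\end{lemma}

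We now come to the main statement.

\begin{lemma}\label{main}
If $|\nabla\vp|<1$ on $\Omega$ and $g\in C_c^\infty(\Omega)$, then
$T_\vp g=T_0g$ on $\Omega$.
\end{lemma}

\begin{proof}
Choose a real radial function $\rho\in C_c^\infty(\R^n)$ with integral $1$,
supported in the unit ball. Its integral $\eta(t)$ over the hyperplane
$\om\cdot y=t$ does not depend on $\om$, is even in $t$, and satisfies
$\int_\R\eta=1$. Set
\[
k(v,h)=\int_{S^{n-1}}(K\eta)(\om\cdot v+h)\,d\om,\qquad (v,h)\in\R^n\times\R .
\]
Since $|\om|=1$, the smooth function $k$ solves the wave equation, and so does
$w=k_h$. We have $w(v,0)=0$ because $(K\eta)'$ is odd. By Lemma \ref{radon},
\[
w_h(v,0)=\Delta_vk(v,0)=(\Delta T_0\rho)(v)=\rho(v)/c_n .
\]
Thus Lemma \ref{speed} applies to $w$, and integration in $h$ gives
\begin{equation}\label{rest}
u(v,h):=k(v,h)-k(v,0)=0\qquad\text{for } |v|>1+|h| .
\end{equation}

Fix $x\in\Omega$ and let
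\[
I_\vp(\e)=\int_{S^{n-1}}(\eta_\e*KG_\om)(p_\om(x))\,d\om .
\]
By continuity of $(KG_\om)(s)$, we have $I_\vp(\e)\to(T_\vp g)(x)$ as $\e\to0$.
By \eqref{prop} and \eqref{G},
\begin{align*}
I_\vp(\e)&=\int_{S^{n-1}}\int_\Omega
(K\eta_\e)\big(p_\om(x)-p_\om(y)\big)\,g(y)\,dy\,d\om\\
&=\int_\Omega\Big[\e^{2-n}\,k\Big(\frac{x-y}\e,\frac{\vp(x)-\vp(y)}\e\Big)
+\sigma_{n-1}C_\e\Big]g(y)\,dy .
\end{align*}
Subtracting the same equality for $\vp=0$, we get
\begin{equation}\label{diff}
I_\vp(\e)-I_0(\e)=\e^{2-n}\int_\Omega
u\Big(\frac{x-y}\e,\frac{\vp(x)-\vp(y)}\e\Big)\,g(y)\,dy .
\end{equation}

The convex hull of $\{x\}\cup\supp g$ is a compact subset of $\Omega$. Hence there
is $q<1$ such that $|\vp(x)-\vp(y)|\le q|x-y|$ for $y\in\supp g$. So \eqref{diff}
involves $u$ only on the cone $|h|\le q|v|$. By \eqref{rest}, $u$ vanishes on this
cone for $|v|>1/(1-q)$, and on the remaining compact part it is bounded. The
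integrand in \eqref{diff} is therefore bounded uniformly in $\e$ and vanishes for
$|x-y|>\e/(1-q)$. It follows that
\[
I_\vp(\e)-I_0(\e)=O(\e^{2-n}\e^n)=O(\e^2).
\]
Letting $\e\to0$ completes the proof.
\end{proof}

It is convenient to allow a dilation of the variable.

\begin{corollary}\label{cor}
Let $P_\om(z)=b\,\om\cdot z+\Phi(z)$, where $b\in\R$, the function
$\Phi\in C^\infty(\Omega)$ is real, and $|\nabla\Phi|<|b|$. For
$g\in C_c^\infty(\Omega)$, define $F_\om$ by
\begin{equation}\label{F}
\int_\Omega A(P_\om(z))\,g(z)\,dz=\sigma_{n-1}\int_\R A(t)\,F_\om(t)\,dt,
\qquad A\in C(\R).
\end{equation}
Then
\begin{equation}\label{inv}
g(z)=d_n|b|^{n-2}\,\Delta\int_{S^{n-1}}(KF_\om)(P_\om(z))\,d\om,
\qquad z\in\Omega .
\end{equation}
The same holds without the Laplacian if $g$ is replaced by $\Delta g$ in
\eqref{F}.
\end{corollary}

\begin{proof}
On $b\Omega$ put $\vp(x)=\Phi(x/b)$ and $\tilde g(x)=|b|^{-n}g(x/b)$. For this
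pair, \eqref{G} gives $G_\om=\sigma_{n-1}F_\om$. By Lemma \ref{main}, the integral
in \eqref{inv} equals $\sigma_{n-1}^{-1}(T_0\tilde g)(bz)$. Both assertions now
follow from Lemma \ref{radon}, the dilation contributing the factor $b^2$ to the
Laplacian.
\end{proof}

\section{The Euclidean case}

Let $B=\{x\in\R^n:|x|<R\}$, $f\in C_c^\infty(B)$, and let $(Mf)(\xi,t)$ be the
mean of $f$ over the sphere $|y-\xi|=t$. For $\xi=R\om\in\partial B$ we take
\[
P_\om(x)=|x-\xi|^2,\qquad b=-2R,\qquad \Phi(x)=R^2+|x|^2 .
\]
Then $|\nabla\Phi|=2|x|<|b|$ on $B$. Polar coordinates about $\xi$ show that
\eqref{F} holds with $g=f$ and
\[
F_\om(s)=\tfrac12\,s^{n/2-1}(Mf)(\xi,\sqrt s),\qquad 0<s<4R^2,
\]
extended by zero. Since $d\xi=R^{n-1}d\om$, formula \eqref{inv} reads
\[
f(x)=\frac{2^{n-2}d_n}{R}\,\Delta\int_{\partial B}(KF_\om)(|x-\xi|^2)\,d\xi .
\]
Substituting $s=t^2$, we obtain the formulas of \cite{FPR,FHR}.

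\begin{theorem}\label{thE}
Let $f\in C_c^\infty(B)$, $x\in B$, and $D=\frac1{2t}\frac d{dt}$.

\noindent{\rm (i)} For $n=3,5,\dots$,
\[
f(x)=\frac{(-1)^{(n-1)/2}\pi^{1-n/2}}{4R\,\Gamma(n/2)}\,
\Delta\int_{\partial B}D^{n-3}\big[t^{n-2}(Mf)(\xi,t)\big]\Big|_{t=|x-\xi|}\,d\xi .
\]

\noindent{\rm (ii)} For $n=2,4,\dots$,
\begin{multline*}
f(x)=\frac{(-1)^{n/2-1}\pi^{-n/2}}{2R\,\Gamma(n/2)}\\
\times\Delta\int_{\partial B}\int_0^{2R}t\,D^{n-2}\big[t^{n-2}(Mf)(\xi,t)\big]
\log\big|t^2-|x-\xi|^2\big|\,dt\,d\xi .
\end{multline*}
\end{theorem}

\begin{remark}
The Darboux equation says that $M\Delta f=LMf$, where
$L=\partial_t^2+(n-1)t^{-1}\partial_t$. By the last assertion of Corollary
\ref{cor}, Theorem \ref{thE} remains true if $\Delta$ is deleted and $Mf$ is
replaced by $LMf$. These are the modified formulas of \cite[Section 3.3]{AER}.
\end{remark}

\section{The case of the sphere $S^n$}

Write points of $S^n\subset\R^{n+1}$ as $x=(x',x_{n+1})$ with $x'\in\R^n$. Let
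\[
B_\theta=\{x\in S^n:x_{n+1}>\cos\theta\},\qquad 0<\theta\le\pi/2,
\]
let $f\in C_c^\infty(B_\theta)$, and let $(Mf)(\xi,t)$, $|t|<1$, be the mean of
$f$ over $\{y\in S^n:\xi\cdot y=t\}$.

We use $x'$ as a coordinate on $B_\theta$, so that
$\Omega=\{|x'|<\sin\theta\}$. If $r<\theta$ is the distance from $x$ to the pole,
then $|x'|=\sin r$ and $x_{n+1}=\cos r$. The volume element
$\sin^{n-1}r\,dr\,d\om$ thus equals $dx'/x_{n+1}$. For
$\xi=(\om\sin\theta,\cos\theta)\in\partial B_\theta$ we take
\[
P_\om(x')=\xi\cdot x,\qquad b=\sin\theta,\qquad
\Phi(x')=\cos\theta\,\sqrt{1-|x'|^2}.
\]
Then $|\nabla\Phi|=\cos\theta\,\tan r<\sin\theta$. Geodesic polar coordinates
about $\xi$ show that \eqref{F} holds with $g(x')=f(x)/x_{n+1}$ and
\[
F_\om(t)=(1-t^2)^{n/2-1}(Mf)(\xi,t),\qquad \cos2\theta<t<1,
\]
extended by zero. Since $d\xi=\sin^{n-1}\theta\,d\om$, Corollary \ref{cor} takes
the following form.

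\begin{theorem}\label{thS}
Let $f\in C_c^\infty(B_\theta)$, $x\in B_\theta$, and let $d_n$ be given by
\eqref{const}. Then
\[
f(x)=\frac{d_n\,x_{n+1}}{\sin\theta}\,
\Delta_{x'}\Big[f_0\big(x',\sqrt{1-|x'|^2}\big)\Big],
\]
where, for $n=3,5,\dots$,
\[
f_0(x)=-\int_{\partial B_\theta}
\partial_t^{\,n-3}\big[(1-t^2)^{n/2-1}(Mf)(\xi,t)\big]\Big|_{t=\xi\cdot x}\,d\xi,
\]
and, for $n=2,4,\dots$,
\[
f_0(x)=\frac1\pi\int_{\partial B_\theta}\int_{\cos2\theta}^1
\partial_t^{\,n-2}\big[(1-t^2)^{n/2-1}(Mf)(\xi,t)\big]
\log|t-\xi\cdot x|\,dt\,d\xi .
\]
\end{theorem}

For the hemisphere we have $\Phi=0$, and the data are themselves hyperplane
integrals of $g$. The reduction to the Radon transform in that special case is
known; see \cite{R2} and the references there.

\section{The case of the hyperbolic space}

Let $[x,y]=x_{n+1}y_{n+1}-x'\cdot y'$ and
\[
\Hn=\{x\in\R^{n+1}:[x,x]=1,\ x_{n+1}>0\}.
\]
Let $B=\{x\in\Hn:x_{n+1}<\cosh R\}$, $R>0$, let $f\in C_c^\infty(B)$, and let
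$(Mf)(\xi,t)$, $t>1$, be the mean of $f$, with respect to the hyperbolic metric,
over the geodesic sphere $\{y\in\Hn:[\xi,y]=t\}$.

Now $\Omega=\{|x'|<\sinh R\}$. If $r<R$ is the distance from $x$ to the center of
$B$, then $|x'|=\sinh r$ and $x_{n+1}=\cosh r$. The volume element
$\sinh^{n-1}r\,dr\,d\om$ again equals $dx'/x_{n+1}$. For
$\xi=(\om\sinh R,\cosh R)\in\partial B$ we take
\[
P_\om(x')=[\xi,x],\qquad b=-\sinh R,\qquad \Phi(x')=\cosh R\,\sqrt{1+|x'|^2}.
\]
Then $|\nabla\Phi|=\cosh R\,\tanh r<\sinh R$. Geodesic polar coordinates about
$\xi$ show that \eqref{F} holds with $g(x')=f(x)/x_{n+1}$ and
\[
F_\om(t)=(t^2-1)^{n/2-1}(Mf)(\xi,t),\qquad 1<t<\cosh2R,
\]
extended by zero. Since $d\xi=\sinh^{n-1}R\,d\om$, Corollary \ref{cor} gives the
last of the inversion formulas.

\begin{theorem}\label{thH}
Let $f\in C_c^\infty(B)$, $x\in B$, and let $d_n$ be given by \eqref{const}. Then
\[
f(x)=\frac{d_n\,x_{n+1}}{\sinh R}\,
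\Delta_{x'}\Big[f_0\big(x',\sqrt{1+|x'|^2}\big)\Big],
\]
where, for $n=3,5,\dots$,
\[
f_0(x)=-\int_{\partial B}
\partial_t^{\,n-3}\big[(t^2-1)^{n/2-1}(Mf)(\xi,t)\big]\Big|_{t=[\xi,x]}\,d\xi,
\]
and, for $n=2,4,\dots$,
\[
f_0(x)=\frac1\pi\int_{\partial B}\int_1^{\cosh2R}\!\!
\partial_t^{\,n-2}\big[(t^2-1)^{n/2-1}(Mf)(\xi,t)\big]
\log\big|t-[\xi,x]\big|\,dt\,d\xi .
\]
\end{theorem}

\begin{remark}\label{corr}
In the arXiv text of \cite{AER}, Theorems 7.3 and 7.5 carry an additional factor
$1/|x|$, where $|x|=(1+2|x'|^2)^{1/2}$. It comes from formula (7.6) there, which
uses the Euclidean area element $|x|\,dx'/x_{n+1}$ of the hyperboloid in place of
the invariant measure $dx'/x_{n+1}$. With that factor the right-hand sides equal
$f(x)/|x|$, so it has to be deleted. Also, $\sqrt{1-|x'|^2}$ in Theorem 7.3 there
should read $\sqrt{1+|x'|^2}$.
\end{remark}

\section{Appendix: Proofs of Lemmas \ref{radon} and \ref{speed}}

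\begin{proof}[Proof of Lemma \ref{radon}]
Let $\hat g(\zeta)=\int g(y)e^{-iy\cdot\zeta}\,dy$. For $\vp=0$, \eqref{G} gives
$\hat G_\om(\tau)=\hat g(\tau\om)$. In particular, replacing $g$ by $\Delta g$
replaces $G_\om$ by $G_\om''$, whence
\[
(T_0\Delta g)(x)=\int_{S^{n-1}}(KG_\om)''(\om\cdot x)\,d\om=(\Delta T_0g)(x).
\]
For odd $n$ we have $(KF)''=-F^{(n-1)}$. For even $n$, $(KF)''$ is the Hilbert
transform of $F^{(n-1)}$, and the Hilbert transform has the multiplier
$-i\operatorname{sgn}\tau$. In both cases the Fourier transform of $(KF)''$ is
$(-1)^{\lfloor n/2-1\rfloor}|\tau|^{n-1}\hat F(\tau)$. Therefore
\[
c_n(\Delta T_0g)(x)=\frac1{2(2\pi)^n}\int_{S^{n-1}}\int_\R
\hat g(\tau\om)\,e^{i\tau\om\cdot x}\,|\tau|^{n-1}\,d\tau\,d\om=g(x)
\]
by Fourier inversion in polar coordinates.
\end{proof}

\begin{proof}[Proof of Lemma \ref{speed}]
Let $|v_0|>1+|h_0|$. Reversing time if necessary, we may assume $h_0>0$. For
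$0\le h<h_0$ let $U_h=\{v:|v-v_0|<h_0-h\}$ and
$e(h)=\int_{U_h}(w_h^2+|\nabla_vw|^2)\,dv$. Then $e(0)=0$, and the divergence
theorem gives
\[
e'(h)=\int_{\partial U_h}
\big(2w_h\,\partial_\nu w-w_h^2-|\nabla_vw|^2\big)\,dS\le0,
\]
where $\nu$ is the outer normal. Hence $e\equiv0$, so $w_h(v_0,h)=0$ for
$0\le h<h_0$, and $w(v_0,h_0)=w(v_0,0)=0$.
\end{proof}

\end{document}
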